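\documentclass[12pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{Short transposition shuffles by sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lazy transposition swaps two given positions with a given probability.
How many independent lazy transpositions does it take to produce an exactly
uniform permutation of $n$ objects? Groenland, Johnston, Radcliffe and Scott
showed that fewer than $\binom n2$ suffice for every $n\geq 6$, and that
$\frac23\binom n2+O(n\log n)$ suffice in general. We give a one-page proof of
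their theorem, based on the fact that a triple has a majority in exactly one
part of any bipartition. We then use the same point of view to prove their
conjecture that $o(n^2)$ lazy transpositions suffice.
\end{abstract}

\section{Introduction}

Suppose that $n$ distinct counters occupy $n$ positions. The \emph{lazy
transposition} $(x,y,p)$ \emph{fires} with probability $p$, in which case it
exchanges the counters in positions $x$ and $y$; otherwise it has no effect.
We call a finite sequence of independent lazy transpositions a \emph{network}.
A network is a \emph{transposition shuffle} if it makes all $n!$ arrangements
of the counters equally likely, and $U(n)$ is the length of a shortest such
network. Fitzsimons \cite{stack} and Angel and Holroyd \cite{AH} asked whether
the easy bound $U(n)\leq\binom n2$ can ever be beaten.

\begin{problem}[Fitzsimons \cite{stack}, Angel and Holroyd \cite{AH}]
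Is there an $n$ for which $U(n)<\binom n2$?
\end{problem}

Groenland, Johnston, Radcliffe and Scott settled this with the following
theorem. Our main purpose is to give a short, self-contained proof of it.

\begin{theorem}[Groenland, Johnston, Radcliffe and Scott \cite{GJRS}]
\label{thm:main}
For some $\eps>0$, the inequality $U(n)\leq(1-\eps)\binom n2$ holds whenever
$n\geq 6$. Furthermore,
\[ U(n)\leq \frac23\binom n2+O(n\log n). \]
\end{theorem}

The proof in \cite{GJRS} scatters a few counters over many positions. It sets
up a general four-stage construction, verifies it by studying the numbers of
counters in the rows and columns of a grid, and solves for the probabilities.
The first assertion is then obtained from an amplification lemma, which rests
on a theorem of Hui and Park \cite{HP} about hypergeometric distributions.

We reverse time, and bring a random sample of the counters to a few fixed
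positions. Our networks for Theorem \ref{thm:main} are essentially those of
\cite[Lemma 12 and Corollary 13]{GJRS} read backwards, and they satisfy the
same recurrences. The simplification is in the reason that they work. The
stage which used to come last now comes first, where all it does is choose a
random half of the counters, and any triple has a majority in that half with
probability $1/2$. This observation replaces the general construction and its
verification. No probabilities need to be solved for, one network deals with
both even and odd $n$, and neither the amplification lemma nor the theorem of
Hui and Park is needed.

Sampling has another advantage: we can condition on the counters drawn so far
and keep using the randomness that remains. This leads to a proof of a
conjecture from \cite[Section 5]{GJRS}.

\begin{theorem}
\label{thm:subquadratic}
$U(n)=o(n^2)$.
\end{theorem}

To our knowledge, Theorem \ref{thm:main} was previously the best upper bound.
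The best lower bound is $\log_2(n!)$, which holds because a network of length
$\ell$ has at most $2^\ell$ outcomes. More is known about weaker forms of
uniformity. Czumaj \cite{Czumaj} obtained almost uniform permutations from
networks of length $O(n\log n)$. Janzer, Johnson and Leader \cite{JJL} showed
that the shortest network sending one given pair of counters to a uniform
ordered pair of positions has length $2n-3$, and that length $O(n\log^2n)$ is
enough to do this for all pairs at once.

Section \ref{sec:prelim} contains two standard observations, and Section
\ref{sec:majority} completes the proof of Theorem \ref{thm:main}. Theorem
\ref{thm:subquadratic} is proved separately in Section \ref{sec:subquadratic},
and Section \ref{sec:open} lists two questions that remain.

\section{Preliminaries}
\label{sec:prelim}

A single random counter can be selected by a \emph{sweep}.

\begin{lemma}[cf.\ {\cite[Construction 2]{AH}}]
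\label{lem:sweep}
Given distinct positions $x_1,\dots,x_r$ and weights $w_1,\dots,w_r>0$, some
network of length $r-1$ on these positions brings the counter from $x_i$ to
$x_1$ with probability proportional to $w_i$.
\end{lemma}

\begin{proof}
Sweep $x_1,\dots,x_{r-1}$ by induction, and then apply
$\bigl(x_1,x_r,w_r/(w_1+\dots+w_r)\bigr)$.
\end{proof}

We can shuffle by selecting a uniformly random counter and then shuffling the
others. Hence
\begin{equation}
\label{eq:one}
U(n)\leq n-1+U(n-1),
\end{equation}
and in particular $U(3)\leq3$. We can also select three counters at a time.
Let $V(n)$ be the length of a shortest network which leaves a uniformly random
unordered triple of the $n$ counters in three fixed positions. Shuffling this
triple and, separately, the other counters gives
\begin{equation}
\label{eq:three}
U(n)\leq V(n)+3+U(n-3).
\end{equation}

\section{A majority argument}
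\label{sec:majority}

\begin{lemma}
\label{lem:majority}
If $k\geq3$, then
\[ V(k+1)\leq V(k)+3 \qquad\text{and}\qquad V(2k)\leq V(k)+2k+2. \]
\end{lemma}

\begin{proof}
Take two groups of positions, of sizes $k$ and $b\geq 1$, holding sets of
counters $A$ and $B$. Call a triple \emph{heavy} if at least two of its
counters lie in $A$. Consider the following network of length $V(k)+b+2$.
\begin{enumerate}
\item Within the first group, bring a uniform triple from $A$ to positions
$x,y,z$, and sweep a uniform member of this triple to $z$.
\item Within the second group, sweep a uniform counter from $B$ to a position
$w$.
\item Apply $(z,w,p)$, where $p$ is the proportion of heavy triples that meet
$B$.
\end{enumerate}
If the last transposition fires, the triple in $x,y,z$ is uniform among the
heavy triples that meet $B$; if not, it is uniform among those that miss $B$.
So the network selects a uniform heavy triple. When $b=1$ every triple is
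heavy, which proves the first bound.

When $b=k$, begin by matching the positions of one group with those of the
other and swapping each matched pair with probability $1/2$. The resulting
sets $A$ and $B$ have the same distribution, and each triple has a majority in
exactly one of them. Thus each triple is heavy with probability $1/2$. As the
number of heavy triples is constant, the network above now selects every
triple with the same probability. The total length is $k+V(k)+k+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:majority}, $V(n)\leq V(\floor{n/2})+n+4$ for $n\geq6$, and so
$V(n)\leq2n+O(\log n)$. Iterating \eqref{eq:three} gives
\[
U(n)\leq\sum_{0\leq j<n/3}2(n-3j)+O(n\log n)=\frac23\binom n2+O(n\log n).
\]
Since $V(3)=0$, the lemma also gives $V(6)\leq8$, so $U(6)\leq14<\binom62$ by
\eqref{eq:three}. Then \eqref{eq:one} shows that $U(n)<\binom n2$ for all
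$n\geq6$. The ratios $U(n)/\binom n2$ with $n\geq6$ are therefore all less
than $1$ and have upper limit at most $2/3$, so their supremum is less
than~$1$.
\end{proof}

\section{Subquadratic transposition shuffles}
\label{sec:subquadratic}

For Theorem \ref{thm:subquadratic} we need larger samples. A \emph{$t$-sample}
from a set is a uniformly random sequence of $t$ distinct elements of it. A
network \emph{draws $t$ counters} if it leaves a $t$-sample from the set of all
counters in $t$ fixed positions, its \emph{outputs}. Let $U_t(n)$ be the least
length of a network that draws $t$ of $n$ counters from a deterministic
arrangement; by relabelling, the outputs may be placed wherever we like.
(These networks are the reversals of the $(t,n)$-shuffles of \cite{GJRS}, so
the notation is consistent.) We have $U_n(n)=U(n)$ and $U_1(n)\leq n-1$.
Drawing $s$ counters and then $t$ of the others shows that
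\begin{equation}
\label{eq:subadd}
U_{s+t}(n)\leq U_s(n)+U_t(n-s).
\end{equation}

We will show that $3m$ counters can be drawn from a grid with $m$ rows by
shuffling the columns and then drawing, on average, only about $2m$ counters
from each row. Shuffling the columns of a grid to make its rows
interchangeable is the idea behind \cite[Construction 1]{GJRS}. The new point
is that drawing three counters spoils just one row and one column, so the same
column shuffles can be used again and again.

The next two lemmas start from a random arrangement of a fixed set of
counters, and the network is always independent of this arrangement. We say
that a network \emph{uses} a position if the position is an output or appears
in one of its transpositions.

\subsection{Drawing from piles}

Divide the positions into non-empty ordered lists, called \emph{piles}. A
random arrangement is \emph{$t$-mixed} if, given the set of counters in each
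pile, the first $t$ positions of the piles hold independent $t$-samples from
these sets. For a pile with fewer than $t$ positions, we read this as asking
for a uniform ordering of the whole pile.

\begin{lemma}
\label{lem:piles}
Let $n\geq t$ positions be divided into $b$ piles. There is a network of
length at most $(2^t-1)b$ which draws $t$ counters from any $t$-mixed
arrangement and uses only the first $t$ positions of each pile.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Condition on the set of
counters in each pile. Apply Lemma \ref{lem:sweep} to the first positions of
the piles, with the sizes of the piles as weights. This draws one uniform
counter.

Now condition also on the counters that began in the first positions and on
which transpositions fired. Set the output aside, and detach each of the other
first positions to form a pile of size one. The remaining $n-1$ counters lie
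in at most $2b$ piles, and their arrangement is $(t-1)$-mixed. By induction we
can draw $t-1$ of them, using only permitted positions. The total length is at
most $b+(2^{t-1}-1)2b=(2^t-1)b$.
\end{proof}

\subsection{Drawing from a grid}

Let the positions form a grid with $m$ rows and $k$ columns, and let $\Gamma$
be the group of all permutations of the positions that map rows to rows. A
random arrangement is \emph{symmetric} if its distribution is invariant under
$\Gamma$.

\begin{lemma}
\label{lem:grid}
Let $k\geq3m$. There is a network of length $O_m(1)$ which draws $3m$ counters
from any symmetric arrangement and uses only the first $m+2i$ positions of row
$i$, for $i=1,\dots,m$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\draw (0,0) rectangle (14,4);
\draw (0,1)--(14,1);
\draw (1,1)--(1,4);
\draw (3,0)--(3,1);
\node at (0.5,2.5) {$C$};
\node at (7.5,2.5) {$Q$};
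\node at (1.5,0.5) {$T$};
\node at (8.5,0.5) {$R$};
\node[left] at (0,2.5) {rows $1,\dots,m-1$};
\node[left] at (0,0.5) {row $m$};
\end{tikzpicture}
\caption{The four parts of the grid in the proof of Lemma \ref{lem:grid}.}
\label{fig:grid}
\end{figure}

\begin{proof}
We use induction on $m$. If $m=1$, the first three positions already hold a
$3$-sample. For $m\geq2$, let $T$ consist of the first three positions of row
$m$, let $R$ be the rest of that row, let $C$ consist of the first positions
of the other rows, and let $Q$ be the remaining $(m-1)\times(k-1)$ grid (see
Figure \ref{fig:grid}). The network has four stages, with $p$ and $q$ to be
chosen.
\begin{enumerate}
\item Shuffle $C$.
\item Swap the first positions of $T$ and $C$ with probability $p$ and, if
$m\geq3$, their second positions with probability $q$. Then shuffle $T$.
\item Apply to $Q$ the network given by the induction hypothesis.
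\item Apply Lemma \ref{lem:piles} with $t=3m-3$. The piles are $Q$ (with the
outputs of stage 3 listed first), $R$ (from left to right) and the individual
positions of $C$.
\end{enumerate}
The length is bounded in terms of $m$ alone. In row $m$ only the first
$3+(3m-3)=3m$ positions are used, and in row $i<m$ only the first
$1+(m-1+2i)=m+2i$.

We first arrange that $T$ holds a $3$-sample after stage 2, choosing $p$ and
$q$ as in \cite[Lemma 14]{GJRS}. The group $\Gamma$ is transitive on the
triples of positions that meet exactly $j+1$ rows, and the numbers of these
triples for $j=0,1,2$ are
\[
N_0=m\binom k3,\qquad N_1=m(m-1)k\binom k2,\qquad N_2=\binom m3k^3.
\]
Since
\[ \frac{4N_0N_2}{N_1^2}=\frac{4(m-2)(k-2)}{9(m-1)(k-1)}<1, \]
all roots of $N_0+N_1x+N_2x^2$ are real and negative. So there are
$p,q\in[0,1]$, with $q=0$ if $m=2$, such that
\[ N_0+N_1x+N_2x^2=\binom{mk}{3}(1-p+px)(1-q+qx). \]
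Let $S$ be the set of starting positions of the three counters that end up in
$T$. If $j$ of the swaps between $T$ and $C$ fire, then $S$ meets exactly
$j+1$ rows. Hence $S$ lies in each orbit of $\Gamma$ with the same probability
as a uniform triple of positions. The initial arrangement is symmetric and
independent of $S$, so the counters starting in $S$ form a uniform triple.
Shuffling $T$ turns this into a $3$-sample.

We next check that enough symmetry survives. Let $\Gamma'$ be the group of
permutations that fix $C\cup T$ pointwise, map $R$ to itself and map rows of
$Q$ to rows of $Q$. Given $g\in\Gamma'$, let $h$ permute $C$ in the same way
that $g$ permutes the rows of $Q$, so that $hg\in\Gamma$. If $X$ is the initial
arrangement and $\sigma$ is the uniform permutation of $C$ applied in stage 1,
then
\[ g\sigma X=(\sigma h^{-1})(hgX) \]
has the same distribution as $\sigma X$. Stage 2 acts within $C\cup T$ and so
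commutes with $g$. Thus the distribution after stage 2 is invariant under
$\Gamma'$.

At this point, condition on the counter in each position of $C\cup T$ and on
the sets of counters in $Q$ and in $R$. These data are preserved by $\Gamma'$,
so the conditional distribution is still invariant. In other words, the
arrangement of $Q$ is symmetric, and $R$ is uniformly ordered independently of
$Q$. After stage 3 the piles are therefore $(3m-3)$-mixed, and stage 4 draws a
$(3m-3)$-sample from the counters outside $T$. Together with the counters in
$T$, this is a $3m$-sample.
\end{proof}

\begin{corollary}
\label{cor:recurrence}
If $k=\floor{n/m}\geq3m$, then
\[ U_{3m}(n)\leq kU(m)+\sum_{i=1}^mU_{m+2i}(k)+O_m(1). \]
\end{corollary}

\begin{proof}
Form an $m\times k$ grid from $mk$ of the positions and shuffle each column.
The distribution is now invariant under reordering the rows. Shuffling each
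row would preserve this property and make the arrangement symmetric, after
which Lemma \ref{lem:grid} would draw $3m$ counters from the grid. Instead of
shuffling row $i$, we draw $m+2i$ of its counters into its first $m+2i$
positions. The counters in the positions used by Lemma \ref{lem:grid} have the
same joint distribution either way, so we still obtain a $3m$-sample from the
grid. Finally, apply Lemma \ref{lem:piles}, taking the grid as one pile
(outputs first) and the fewer than $m$ other positions as piles of size one.
\end{proof}

The columns and rows in Corollary \ref{cor:recurrence} can themselves be
handled by the best available networks, and this lets the bound improve
itself.

\begin{proof}[Proof of Theorem \ref{thm:subquadratic}]
Put $u_t=\limsup_{n\to\infty}U_t(n)/n$. We have $u_1\leq1$, and
$u_{s+t}\leq u_s+u_t$ by \eqref{eq:subadd}. Fekete's lemma \cite{Fekete} states
that for any non-negative sequence with the latter property, $u_t/t$ converges
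to a finite limit $c\geq0$.

For fixed $t$, iterating $U(n)\leq U_t(n)+U(n-t)$ shows that
$\limsup_nU(n)/n^2\leq u_t/(2t)$. Letting $t\to\infty$, we get
\begin{equation}
\label{eq:c}
U(n)\leq\bigl(c/2+o(1)\bigr)n^2.
\end{equation}
Now divide the bound in Corollary \ref{cor:recurrence} by $mn$ and let
$n\to\infty$ with $m$ fixed. This gives
\[ \frac{u_{3m}}{m}\leq\frac{U(m)}{m^2}+\frac1{m^2}\sum_{i=1}^mu_{m+2i}. \]
Since $\sum_{i=1}^m(m+2i)=2m^2+m$, letting $m\to\infty$ yields
$3c\leq c/2+2c$. Hence $c=0$, and \eqref{eq:c} completes the proof.
\end{proof}

\section{Open problems}
\label{sec:open}

The limiting argument above gives no explicit rate in Theorem
\ref{thm:subquadratic}. Each use of Corollary \ref{cor:recurrence} gains only a
constant factor and requires $n$ to be much larger than $m$, so saving a power
of $n$ seems to call for another idea.

\begin{problem}
Is there a $\delta>0$ such that $U(n)=O(n^{2-\delta})$?
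\end{problem}

It may be easier to start with a fixed number of counters. We have shown that
$u_t=o(t)$, while the result of Janzer, Johnson and Leader \cite{JJL} gives
$u_2=2$.

\begin{problem}
How quickly does $u_t$ grow? In particular, is it unbounded?
\end{problem}

\end{document}
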